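\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\begin{document}
\title{The limit law of the minimum spanning tree\\ under color constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edges of $K_n$ receive random costs and random colors, and each color has a budget. Bennett, Frieze and Pegden found the limiting cost of the cheapest spanning tree within budget when there are two equally likely colors and one of them is restricted. We allow any number of colors, with arbitrary probabilities and budgets subject to one nondegeneracy condition. We prove that the cost is asymptotically normal, with explicit mean and variance. This includes the minimum rainbow spanning tree with $n-1$ colors. We also confirm their conjecture on the expected cost of a shortest path, and show that their formula for perfect matchings fails when the red budget is small.
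\end{abstract}

\section{Introduction}
Give the edges of $K_n$ random colors and random costs, and ask for the cheapest spanning tree that does not overuse any color. Bennett, Frieze and Pegden \cite{BFP} studied this question, and its analogues for paths, matchings and tours, when there are two equally likely colors and only red is rationed. Their results are laws of large numbers. Here we determine the limit distribution of the cost of the tree for a general system of colors. We then return briefly to paths and matchings.

Limits are taken as $n\to\infty$, and w.h.p.\ means with probability $1-o(1)$. We write $\Rightarrow$ for convergence in distribution, $\|W\|_p=(\E|W|^p)^{1/p}$ and $\bar W=W-\E W$.

\subsection{Spanning Trees}
Put $k=n-1$. A \emph{palette} is a finite set of colors $c$, with probabilities $p_c>0$ summing to $1$ and integer budgets $b_c\ge0$. It may depend on $n$ in any way. Each edge of $K_n$ has a uniform $[0,1]$ cost and has color $c$ with probability $p_c$, all independently. A set of edges is \emph{feasible} if it has at most $b_c$ edges of each color $c$. Let $Z$ be the minimum cost of a feasible spanning tree, with $Z=n$ if there is none.

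Let $\beta(x)$ be the largest root of $1-\beta=e^{-x\beta}$, and let
\[
f(x)=\frac12\int_x^\infty(1-\beta(z)^2)\dd z=(1-\beta(x))\Bigl(1-\frac x2(1-\beta(x))\Bigr).
\]
Thus $G_{n,x/n}$ has about $nf(x)$ components. With no constraint, $\E Z\to\int_0^\infty f=\zeta(3)$ by Frieze \cite{F85}, and $\sqrt n\,\bar Z\Rightarrow N(0,6\zeta(4)-4\zeta(3))$ by Janson \cite{J95} and Janson and W\"astlund \cite{JW}. Theorem 1 of \cite{BFP} concerns two equally likely colors and at most $\alpha n$ red edges, where $0<\alpha<1/2$. It states that $Z$ converges in mean and in probability to $\zeta(3)+\int_0^\infty(f(x)-2\alpha)^+\dd x$. For rainbow trees, Bennett, Dubroff, Frieze and Pegden \cite{BDFP} proved that $Z=O(1)$ w.h.p.\ when there are at least $n-1$ equally likely colors.

Our one assumption is that, for some constant $K$,
\begin{equation}\label{H}
\sum_c\min\{b_c,\,Kkp_c\}\ge k.
\end{equation}
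This says that the budgets would still add up to a spanning tree if no color were allowed more than $K$ times its natural share.

Let $\Pi_c$ be independent Poisson processes of rates $kp_c$, and put
\[
H(y)=\sum_c\min\{b_c,\Pi_c(y)\},\qquad \rho(y)=\frac{\E H(y)}k.
\]
For $x>0$ define $y(x)$ by $\rho(y(x))=f(x)$. Let $\Sigma$ be the symmetric function given for $x\le x'$ by
\[
\Sigma(x,x')=\frac x2\bigl(1-\beta(x')^2\bigr)-(x-1)\beta(x)\bigl(1-\beta(x')\bigr).
\]

\begin{theorem}\label{th1}
Fix $K$ and take any sequence of palettes satisfying \eqref{H}. Then
\[
\E Z=\mu+o(1),\qquad n\Var Z=\sigma^2+o(1),\qquad \frac{Z-\E Z}{\sqrt{\Var Z}}\Rightarrow N(0,1),
\]
where $\mu=\int_0^\infty y(x)\dd x$ and
\begin{equation}\label{sigma}
\sigma^2=\int_0^\infty\!\!\int_0^\infty\frac{\Sigma(x,x')+k^{-1}\Cov\bigl(H(y(x)),H(y(x'))\bigr)}{\rho'(y(x))\,\rho'(y(x'))}\dd x\dd x'-2\int_0^\infty\frac{x\,y(x)}{\rho'(y(x))}\dd x.
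\end{equation}
Moreover $4/3-o(1)\le\sigma^2=O(1)$.
\end{theorem}

Some condition like \eqref{H} is needed. If $b_1=n-2$, $b_2=1$ and $p_2=n^{-5/3}$, then the tree must use an edge of color $2$. The cheapest such edge costs about $2n^{-1/3}$ times an exponential variable, and this dominates the fluctuations of $Z$.

We record two cases. The first is the model of \cite{BFP}, now for every $\alpha$.

\begin{corollary}\label{cor1}
Fix $0\le\alpha\le1$. Let red and blue be equally likely, and allow at most $\alpha n$ red edges. Put $h(x)=2$ if $f(x)>2\alpha$ and $h(x)=1$ otherwise. Then $\E Z\to\zeta(3)+\int_0^\infty(f(x)-2\alpha)^+\dd x$ and $\sqrt n\,\bar Z\Rightarrow N(0,\sigma_\alpha^2)$, where $\sigma_\alpha^2=\iint\Sigma(x,x')h(x)h(x')\dd x\dd x'$. For $\frac14\le\alpha\le\frac12$,
\[
\sigma_\alpha^2=6\zeta(4)-4\zeta(3)+4(1-2\alpha)^2.
\]
\end{corollary}

\begin{corollary}\label{cor2}
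Let there be $q\ge n-1$ equally likely colors, each with budget $1$, where $q/n\to\gamma<\infty$. Put $\varphi=1-f/\gamma$. Then the cost of the minimum rainbow spanning tree satisfies $\E Z\to-\gamma\int_0^\infty\log\varphi(x)\dd x$, and $\sqrt n\,\bar Z$ tends to a centered normal law with variance
\[
\int_0^\infty\!\!\int_0^\infty\frac{\Sigma(x,x')}{\varphi(x)\varphi(x')}\dd x\dd x'+2\int_0^\infty\frac{x\,(f(x)+\gamma\log\varphi(x))}{\varphi(x)}\dd x.
\]
\end{corollary}

For $q=n-1$ the limiting cost is $-\int_0^\infty\log(1-f(x))\dd x\approx2.22$.

\subsection{Exact Moments}
The proof in \cite{BFP} uses a Lagrange multiplier. Ours uses an exact formula, valid for every matroid and every $k$.

Let $M$ be a matroid of rank at least $k$ on a finite set. Give each element $e$ a rate $a_e>0$. Give each color $c$ a rate $\pi_c>0$ and a budget $b_c$, where $\sum_cb_c\ge k$. For each pair $(e,c)$ take an independent Poisson process of rate $a_e\pi_c$ on $(0,\infty)$. A point of this process at $w$ has \emph{label} $e$, color $c$ and cost $w$. Let $C$ be the minimum cost of a feasible set of $k$ points whose labels are distinct and independent in $M$.

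Separately, run two independent \emph{rank processes}, each stopped when it reaches $k$. In the first, each element $e$ arrives at rate $a_e$, and $r_1(x)$ is the rank of the elements that have arrived by time $x$. In the second, color $c$ arrives at the times of a Poisson process $\Pi_c$ of rate $\pi_c$, and $r_2(y)=\sum_c\min\{b_c,\Pi_c(y)\}$.

\begin{theorem}\label{th2}
For every integer $N\ge1$, $\E C^N$ is the expected volume of the set of $(x_1,y_1,\dots,x_N,y_N)\in(0,\infty)^{2N}$ such that, for all $l\le N$,
\begin{equation}\label{cond}
r_1(x_l)+\#\{m:x_m\le x_l\}+r_2(y_l)+\#\{m:y_m\le y_l\}\le k+N.
\end{equation}
\end{theorem}

Formulas of this kind go back to a conjecture of Buck, Chan and Robbins \cite{BCR}. The case $N=1$ is contained in the polymatroid flow formula of Hessler and W\"astlund \cite{HW}, and the value of $\mu$ comes from that case. W\"astlund \cite{W10} found all moments for flows with degree constraints; see also \cite{W26}. We prove Theorem \ref{th2} by their method of nesting and ghost vertices.

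The main new step is to evaluate the formula when $N$ has order $\sqrt n$. High moments have been used to prove normality in other settings, for example by Gao and Wormald \cite{GW}. For the assignment problem, a central limit theorem was proved only recently, by Mordant \cite{Mo}, through an analysis of dual variables. As a check on \eqref{sigma}, replacing both rank processes by coupon collector processes turns it into the variance $4\zeta(2)-4\zeta(3)$ of \cite{W10,Mo}.

\subsection{Paths}
Let the edges of $K_n$ have independent exponential costs of mean $1$, and be red or blue with probability $1/2$ each. Fix $0<\alpha<1/2$, and let $Z_\alpha(SP)$ be the least cost of a path from $1$ to $2$ with at most $\alpha\log n$ red edges. Theorem 2 of \cite{BFP} states that $nZ_\alpha(SP)/\log n\to\lambda$ in probability, where $\lambda/2+\alpha\log(\lambda/2\alpha)+\alpha=1$. The corresponding statement for the expectation is conjectured there. We deduce it from their theorem.

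\begin{theorem}\label{th3}
For every fixed $p\ge1$, $\E Z_\alpha(SP)^p\sim(\lambda\log n/n)^p$.
\end{theorem}

\subsection{Assignments}
Put the same costs and colors on $K_{n,n}$, and let $Z_\alpha(PM)$ be the least cost of a perfect matching with at most $\alpha n$ red edges. Theorem 3 of \cite{BFP} asserts that it converges in probability to
\begin{equation}\label{wrong}
\frac{\pi^2}3+\int_0^1\frac{e^{-\psi x/2}\log(1-x)}x\dd x-\alpha\psi,\quad\text{where}\quad \frac{e^{-\psi/2}}{\psi}\int_0^{\psi/2}\frac{e^x-1}x\dd x=\alpha.
\end{equation}

\begin{theorem}\label{th4}
For fixed $0<\alpha<1/2$, w.h.p.
\[
Z_\alpha(PM)\ge\frac{\pi^2}3-4\alpha\Bigl(2+\log\frac1\alpha\Bigr)-o(1).
\]
This bound exceeds \eqref{wrong} for all sufficiently small $\alpha$.
\end{theorem}

The difficulty in \cite{BFP} appears to be that the cost of the last edge of an optimal augmenting path is treated as an unconditioned minimum. We do not determine the correct constant.

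\section{Proof of Theorem \ref{th1}}
We use Theorem \ref{th2}, which is proved in Section \ref{exact}. Take $M$ to be the cycle matroid of $K_n$, with $a_e=1/k$ and $\pi_c=kp_c$. Each pair of vertices then carries a rate one Poisson process of independently colored parallel edges. We first prove Theorem \ref{th1} with $C$ in place of $Z$, and compare the two in Section \ref{transfer}. We assume $K\ge2$. Implied constants may depend on $K$.

For $P=(x,y)$ in the positive quadrant let $d(P)=k-r_1(x)-r_2(y)$ be the \emph{depth} of $P$. Let $R=\{P:d(P)\ge1\}$, and let $V$ be the area of $R$. Order the plane coordinatewise. Given $P_1,\dots,P_N$, put
\[
D_l=\#\{m:P_m<P_l\}-\#\{m:P_m>P_l\}.
\]
Outside a null set, the two counts in \eqref{cond} add up to $N+1+D_l$. So \eqref{cond} says that $d(P_l)>D_l$. We call $P_l$ \emph{bad} if this fails. A maximal point has $D_l\ge0$, so if no point is bad then all the points lie in $R$. Hence
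\begin{equation}\label{mom}
\E C^N=\E[V^N\mathsf p_N],
\end{equation}
where $\mathsf p_N$ is the probability, given the rank processes, that $N$ independent uniform points of $R$ include no bad point. In particular $\E C=\E V$ and $\E C^N\le\E V^N$.

The plan is to show that $V$ is asymptotically normal and that $\mathsf p_N$ tends to a constant when $N\sim t\sqrt k$.

\subsection{Concentration}
Let $X_i$ and $Y_i$ be the times at which $r_1$ and $r_2$ reach $i$. Put $\xi_i=X_{i+1}-X_i$ and $\eta_i=Y_{i+1}-Y_i$, so that
\[
V=\sum_{i+j<k}\xi_i\eta_j=\sum_{j<k}\eta_jX_{k-j}.
\]
Let $\lambda_i$ and $\nu_i$ be the rates at which the two ranks leave level $i$. These are random and nonincreasing in $i$. We have $\xi_i=E_i/\lambda_i$ and $\eta_i=E_i'/\nu_i$, where the $E_i,E_i'$ are independent mean one exponentials, independent of the rates. Also
\begin{equation}\label{rates}
\frac{k-i}K\le\lambda_i,\nu_i\le k.
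\end{equation}
Indeed, a partition of the vertices into $k-i+1$ parts has at least $n(k-i)/2$ crossing pairs. And if the colors whose budgets are exhausted have total budget at most $i$, then \eqref{H} gives $k\le i+K\nu_i$.

Put $\ell_j=\log\frac{k+1}{j+1}$. By \eqref{rates}, $\|X_{k-j}\|_2$ and $\|Y_{k-j}\|_2$ are $O(\ell_j)$. The next lemma uses a martingale argument of the kind in Aldous \cite{Al}.

\begin{lemma}\label{hit}
For $p\ge1$ and $0\le j<k$, both $\|\bar X_{k-j}\|_p$ and $\|\bar Y_{k-j}\|_p$ are
\[
O\Bigl(\sqrt{\frac{p\,\ell_j}{j+1}}+\frac p{j+1}\Bigr).
\]
\end{lemma}
\begin{proof}
The argument is the same for both processes. Let $X=X_{k-j}$ and $\Delta=K/(j+1)$. For a state $S$, let $h(S)$ be the expected remaining time until the rank is $k-j$. One extra arrival $e$ raises the rank at each later time by $0$ or $1$. So by \eqref{rates} the difference $\delta_e=h(S)-h(S+e)$ lies in $[0,\Delta]$. Before time $X$ we also have $\sum_ea_e\delta_e=1$.

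By convexity, $e^{-\theta\delta_e}-1\le(e^{-\theta\Delta}-1)\delta_e/\Delta$ for every real $\theta$. Therefore $\exp(\theta h(S_t)+ut)$, stopped at $X$, is a supermartingale when $u=(1-e^{-\theta\Delta})/\Delta$. This gives $\E e^{uX}\le(1-u\Delta)^{-\E X/\Delta}$ for all $u<1/\Delta$. Hence $\log\E e^{u\bar X}\le u^2\Delta\E X$ for $|u|\le1/(2\Delta)$, which implies $\|\bar X\|_p=O(\sqrt{p\Delta\E X}+p\Delta)$.
\end{proof}

Let $\kappa_j(p)$ be the expression inside the $O(\cdot)$ of Lemma \ref{hit}, divided by $k-j$. Split the range at $j=k/2$, and use $\ell_j\le(k-j)/(j+1)$ in the upper half. This gives
\begin{equation}\label{kappa}
\sum_j\kappa_j(p)=O\Bigl(\sqrt{\frac pk}+\frac{p\log k}k\Bigr),\qquad \max_j\kappa_j(p)=O\Bigl(\frac{\sqrt{p\log k}+p}k\Bigr).
\end{equation}
For fixed $\e>0$, call $j$ \emph{inner} if $\e k\le j\le(1-\e)k$, and \emph{outer} otherwise. The same calculation gives
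\begin{equation}\label{outer}
\sqrt k\sum_{j\text{ outer}}\kappa_j(2)=O(\e^{1/3})+o(1).
\end{equation}

\begin{lemma}\label{area}
We have $\|\bar V\|_p=O(p/\sqrt k)$ for $1\le p\le\sqrt k$. There is a constant $t_0>0$ such that $\E(V/\E V)^N\le2$ whenever $N\le2t_0\sqrt k$.
\end{lemma}
\begin{proof}
Write $\bar V=\sum_j\eta_j\bar X_{k-j}+\sum_i(\E\xi_i)\bar Y_{k-i}$. The second sum has $p$-norm $O(\sum_j\kappa_j(p))$. For the first, condition on the color process and apply Minkowski's inequality. Its $p$-norm is
\[
O\Bigl(\Bigl\|\sum_j\kappa_j(p)E_j'\Bigr\|_p\Bigr)=O\Bigl(\sum_j\kappa_j(p)+p\max_j\kappa_j(p)\Bigr),
\]
by Bernstein's inequality. Now \eqref{kappa} gives the first claim. The upper bound in \eqref{rates} gives $\E V\ge1/2$. So, for a constant $K'$,
\[
\E(V/\E V)^N\le1+\sum_{p=1}^N\binom Np\Bigl(\frac{K'p}{\sqrt k}\Bigr)^p\le\sum_{p\ge0}\Bigl(\frac{eK'N}{\sqrt k}\Bigr)^p.\qedhere
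\]
\end{proof}

\subsection{The limiting curve}
We use standard facts about Poisson processes, for which see \cite{LP}. Suppose $F$ is a function of a Poisson process of total mean $\Lambda$, and adding a point changes $F$ by at most $1$. Then $\Var F\le\Lambda$ and $\E\bar F^4=O(\Lambda+\Lambda^2)$. For $H$, the Poincar\'e inequality gives the sharper bound
\begin{equation}\label{poin}
\Var H(y)\le ky\rho'(y).
\end{equation}

It suffices to show that every sequence of palettes has a subsequence along which the theorem holds. The functions $\rho$ are concave, and $(1-\rho)/K\le\rho'\le1$ by the argument for \eqref{rates}. So we may assume that they converge. Let $\sy$ be the inverse of the limit on $[0,1)$; it is convex and increasing. Let $\sx$ be the inverse of $1-f$; it is convex and continuously differentiable. Since $H/k$ is concentrated and $r_1(x)/k\to1-f(x)$ in probability,
\begin{equation}\label{lln}
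X_{\lceil sk\rceil}\to\sx(s),\qquad Y_{\lceil sk\rceil}\to\sy(s)
\end{equation}
in probability, uniformly on compact subsets of $[0,1)$.

Number the colors so that $p_1\ge p_2\ge\cdots$, with $p_c=b_c=0$ beyond the last color. We may also assume that $p_c$ and $b_c/k$ have limits in $[0,\infty]$ for each fixed $c$. Call $s\in(0,1)$ \emph{regular} if $\sy'(s)$ exists, and $\sy(s)\lim p_c\ne\lim b_c/k$ for every $c$ with $\lim p_c>0$. All but countably many $s$ are regular.

\begin{lemma}\label{local}
Let $s$ be regular and $j/k\to s$. Then $k/\nu_j\to\sy'(s)$ in $L^2$. For each fixed $T$,
\[
\sqrt k\max_{|i-j|\le T\sqrt k}\Bigl|Y_i-Y_j-\frac{i-j}k\,\sy'(s)\Bigr|\to0\quad\text{in probability.}
\]
The same holds for $\lambda$, $X$ and $\sx$, at every $s\in(0,1)$.
\end{lemma}
\begin{proof}
Let $m=\lfloor\delta k\rfloor$. Since the rates are monotone,
\[
\frac{Y_j-Y_{j-m}}{E'_{j-m}+\dots+E'_{j-1}}\le\frac1{\nu_j}\le\frac{Y_{j+m}-Y_j}{E'_j+\dots+E'_{j+m-1}}.
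\]
Apply \eqref{lln} and let $\delta\to0$. This gives convergence in probability, and $k/\nu_j$ is bounded. The same applies at $j\pm\lceil T\sqrt k\rceil$, so $k/\nu_i\to\sy'(s)$ uniformly in between. The second claim now follows from the law of large numbers for the $E_i'$.
\end{proof}

Put
\[
\omega(s)=\sx'(1-s)\sy'(s),\qquad \mu_0=\int_0^1\sx(1-s)\sy'(s)\dd s,\qquad \tau=\int_0^1\sx(1-s)\sy(s)\omega(s)\dd s.
\]
In $\E V=\sum_j\E\eta_j\,\E X_{k-j}$ the $j$th term is $O(\ell_j/(k-j))$. So $\E V\to\mu_0$ by dominated convergence.

We relate these constants to the integrals in Theorem \ref{th1}. We have
\[
\frac1{\rho'(y(x))}\le\frac K{1-f(x)},\qquad y(x)\le-K\log(1-f(x)),\qquad \Sigma(x,x)=O(xe^{-x}).
\]
Also $1-f(x)=x/2$ for $x\le1$, and $f(x)=O(e^{-x})$. With \eqref{poin} and Cauchy--Schwarz, these bounds give all the integrands in Theorem \ref{th1} integrable majorants that do not depend on $n$. By concavity, $1/\rho'(y(x))\to\sy'(f(x))$ for almost every $x$. Under the substitution $s=f(x)$, the measure $\sy'(f(x))\dd x$ becomes $\omega(s)\dd s$. Hence $\mu\to\mu_0$, and the last integral in \eqref{sigma} tends to $\tau$. Passing to a further subsequence, let $v$ be the limit of the double integral. Then
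\begin{equation}\label{vtau}
\sigma^2\to v-2\tau.
\end{equation}

\subsection{Normality of the area}
Call a sequence of centered variables $W_n$ with bounded variances \emph{nearly normal} if $\E e^{i\theta W_n}-e^{-\theta^2\E W_n^2/2}\to0$ for every real $\theta$. This property is preserved by independent sums, and by approximation in $L^2$.

\begin{lemma}\label{colorclt}
Let $s_1,\dots,s_m$ be regular and let $\rho(y_i)=s_i$. Then every fixed linear combination of the variables $\bar H(y_i)/\sqrt k$ is nearly normal.
\end{lemma}
\begin{proof}
The combination is a sum of independent terms, one for each color. Fix $J$. The colors $c>J$ have $p_c\le1/J$, so the fourth moments of their terms add up to $O(1/k+1/J)$. By Lyapunov's estimate, the characteristic function of their sum is within $O((1/k+1/J)^{1/2})$ of the normal one.

Now let $c\le J$. If $p_c\to0$, its term tends to $0$ in $L^2$. Otherwise, by regularity, each $\min\{b_c,\Pi_c(y_i)\}$ is within $o(1)$ in $L^2$ either of $b_c$ or of $\Pi_c(y_i)$. So the term is nearly normal. Finally let $J\to\infty$.
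\end{proof}

Joint normality of component counts is known \cite{J95,BBS}. We include an argument because we need the covariance in closed form.

\begin{lemma}\label{graphclt}
If $x_{i,n}\to x_i$ for $i\le m$, then the variables $\bar r_1(x_{i,n})/\sqrt k$ converge jointly, together with their covariances, to a normal vector with covariances $\Sigma(x_i,x_j)$.
\end{lemma}
\begin{proof}
Let $G(z)$ be the graph of pairs that have arrived by time $z$. For $z<x$ let $Q_x(a,b)$ be the probability, given $G(z)$, that $a$ and $b$ lie in different components of $G(x)$. An arrival on $\{a,b\}$ at time $z$ changes the Doob martingale of $r_1(x)$ by $Q_x(a,b)\le1$. So for $x\le x'$, the martingales of $r_1(x)/\sqrt k$ and $r_1(x')/\sqrt k$ have predictable covariation
\[
\frac1{k^2}\int_0^x\sum_{\{a,b\}}Q_x(a,b)Q_{x'}(a,b)\dd z.
\]
This is bounded. By the martingale central limit theorem, it suffices to show that it tends to $\Sigma(x,x')$ in probability. Changing $x,x'$ by $o(1)$ does not affect what follows.

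Write $\beta=\beta(x)$ and $\vartheta=e^{-(x-z)\beta}$, and define $\beta',\vartheta'$ in the same way from $x'$. Let $n_a$ be the order of the component of $a$ in $G(z)$. We claim that for a random pair $a,b$,
\begin{equation}\label{Q}
Q_x(a,b)-1+(1-\vartheta^{n_a})(1-\vartheta^{n_b})\to0\quad\text{in probability.}
\end{equation}
Outside an event of arbitrarily small probability, each of the two components is either bounded or is the giant of $G(z)$, and two bounded components are distinct. Delete the bounded ones among the two. What remains is again a random graph process. At time $x$ its largest component has order $\beta n+o(n)$ and the others have order $o(n)$. The largest one contains the giant of $G(z)$, if there is one. A deleted component of order $t$ is joined to it during $(z,x]$ with probability $1-\vartheta^t+o(1)$, independently for the two. The probability that $a,b$ become connected in any other way is $o(1)$. This proves \eqref{Q}.

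The empirical distribution of the $n_a$ converges to that of the total progeny $T$ of a Poisson$(z)$ branching process. For $\theta<1$, $\E\theta^T$ is the root in $[0,1)$ of $h=\theta e^{z(h-1)}$. Thus $\E\vartheta^T=1-\beta$ and $\E\vartheta'^T=1-\beta'$. So the covariation tends to
\[
\frac12\int_0^x\bigl(1-\beta^2-\beta'^2+g(z)^2\bigr)\dd z,\qquad g(z)=\E(1-\vartheta^T)(1-\vartheta'^T).
\]
If $x\le1$ then $\beta=g=0$, and this equals $\Sigma(x,x')$. If $x>1$, put $h=\E(\vartheta\vartheta')^T=g+1-\beta-\beta'$. The equation for $h$ becomes $h=h_0e^{zg}$, where $h_0=(1-\beta)(1-\beta')$. As $z$ runs from $0$ to $x$, $h$ runs from $h_0$ to $1-\beta'$, and $g$ ends at $\beta$. Integrating by parts,
\[
\int_0^xg^2\dd z=x\beta^2-2\int_{h_0}^{1-\beta'}\log\frac h{h_0}\dd h=x\beta^2-2(x-1)\beta(1-\beta').
\]
This again gives $\Sigma(x,x')$.
\end{proof}

\begin{lemma}\label{areaclt}
We have $\sqrt k\,\bar V\Rightarrow N(0,v)$ and $k\Var V\to v$.
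\end{lemma}
\begin{proof}
Expanding $V$ gives
\[
\sqrt k\,\bar V=\int_0^1W_n(s)\dd s+\sqrt k\sum_j\bar\eta_j\bar X_{k-j},
\]
where, with $j=\lfloor sk\rfloor$,
\[
W_n(s)=k^{3/2}\bigl((\E\eta_j)\bar X_{k-j}+(\E\xi_{k-1-j})\bar Y_{j+1}\bigr).
\]

We first show that the last sum is negligible. Write $\bar\eta_j=(E_j'-1)/\nu_j+(\nu_j^{-1}-\E\nu_j^{-1})$. The terms arising from the first part are orthogonal. Their total has second moment $O(k\sum_j\kappa_j(2)^2)$, which is $o(1)$ by \eqref{kappa}. The second part contributes at most
\[
\sqrt k\sum_j\|\nu_j^{-1}-\E\nu_j^{-1}\|_2\,\|\bar X_{k-j}\|_2
\]
to the $2$-norm. Here the outer terms are controlled by \eqref{outer}, and the inner terms total $o(1)$ by Lemma \ref{local} and bounded convergence. So the sum tends to $0$ in $L^2$.

Next fix a regular $s$. Define $x_n,y_n$ by $\E r_1(x_n)=(1-s)k$ and $\rho(y_n)=s$. Then $\bar H(y_n)$ has variance $O(k)$, and w.h.p.\ $Y_{H(y_n)}\le y_n<Y_{H(y_n)+1}$. So Lemma \ref{local} gives
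\[
\sqrt k\,(Y_{j+1}-y_n)+\sy'(s)\bar H(y_n)/\sqrt k\to0\quad\text{in probability.}
\]
The centered version of the left side is bounded in $L^4$, and therefore tends to $0$ in $L^2$. Arguing in the same way for $X_{k-j}$, we obtain
\begin{equation}\label{lin}
\Bigl\|W_n(s)+\omega(s)\frac{\bar r_1(x_n)+\bar H(y_n)}{\sqrt k}\Bigr\|_2\to0.
\end{equation}

By \eqref{outer}, the part of $\int W_n$ outside $[\e,1-\e]$ has $2$-norm $O(\e^{1/3})+o(1)$. On $[\e,1-\e]$ the norms $\|W_n(s)\|_2$ are bounded. So \eqref{lin}, Lemma \ref{graphclt} and the substitution $s=f(x)$ give $k\Var V\to v$.

Finally, choose $s_1,\dots,s_J$ independently and uniformly from $[\e,1-\e]$. The sum $\frac{1-2\e}J\sum_iW_n(s_i)$ approximates $\int_\e^{1-\e}W_n$ with mean square error $O_\e(1/J)$, uniformly in $n$. For almost every choice of the $s_i$ this sum is nearly normal, by \eqref{lin} and Lemmas \ref{colorclt} and \ref{graphclt}. Let $n\to\infty$, then $J\to\infty$, then $\e\to0$.
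\end{proof}

\subsection{High moments}
\begin{lemma}\label{strip}
If $N/\sqrt k\to t>0$, then $\mathsf p_N\to\exp(-t^2\tau/\mu_0^2)$ in probability.
\end{lemma}
\begin{proof}
Let \emph{row} $j$ of $R$ be the rectangle $[0,X_{k-j})\times[Y_j,Y_{j+1})$. Its points of depth $d$ form a rectangle of width $\xi_{k-j-d}\le KE_{k-j-d}/(j+1)$.

\emph{Outer rows.} A bad point of depth $d$ in row $j$ has at least $d$ other points in $[0,X_{k-j}]\times[0,Y_{j+1}]$. Given the rank processes, the number $B$ of such other points has mean at most $NX_{k-j}Y_{j+1}/V$. Put $E_j^*=\max_dd^{-1}(E_{k-j-1}+\dots+E_{k-j-d})$. Then
\[
\sum_dE_{k-j-d}\Pr(B\ge d)\le E_j^*\,\E B,
\]
where the probability and mean are conditional. So the conditional mean number of bad points in row $j$ is at most
\[
\frac{KN^2}{V^2}\cdot\frac{E_j^*X_{k-j}\,\eta_jY_{j+1}}{j+1}.
\]
Doob's inequality gives $\|E_j^*\|_2=O(1)$. Hence the second factor has expectation $O(\chi_j)$, where
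\begin{equation}\label{chi}
\chi_j=\frac{\ell_j\,\ell_{k-1-j}}{(j+1)(k-j)},\qquad k\sum_{j\text{ outer}}\chi_j=O\Bigl(\e\log\frac1\e\Bigr)+o(1).
\end{equation}
Since $V\to\mu_0$ in probability, some outer row contains a bad point with probability $O(\e\log(1/\e))+o(1)$.

\emph{Inner rows.} A bad point has depth at most $N$. Consider the points $P$ of depth at most $N$ in an inner row $j$. By \eqref{lln}, w.h.p.\ they all lie within $o(1)$ of $(\sx(1-j/k),\sy(j/k))$. Put $g(s)=\sx(1-s)\sy(s)/\mu_0$. The part of $R$ below $P$ has area $V(g(j/k)+o(1))$. The part above $P$ lies in $[X_{k-j-N},X_{k-j}]\times[Y_j,Y_{j+N}]$, so it has area $o(1)$. The law of large numbers for the sample holds uniformly over quadrants, at a rate that does not depend on the distribution. So w.h.p.\ all sample points $P_l$ of this kind have $D_l=N(g(j/k)+o(1))$.

Fix a small $\delta>0$. Let $B^\pm$ consist of the points in inner rows $j$ with depth at most $d_j^\pm=\lfloor N(g(j/k)\pm\delta)\rfloor$. W.h.p.\ every sample point in $B^-$ is bad, and every bad point in an inner row lies in $B^+$. The areas of these sets are
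\[
|B^\pm|=\sum_{j\text{ inner}}\eta_j\bigl(X_{k-j}-X_{k-j-d_j^\pm}\bigr).
\]
When $j/k\to s$, the bracket times $\sqrt k$ is bounded in $L^2$, and by Lemma \ref{local} it tends to $t(g(s)\pm\delta)\sx'(1-s)$. The bracket is independent of $\eta_j$, and $\E\eta_j=O_\e(1/k)$. So we may replace it by this continuous limit. Then \eqref{lln} gives
\[
\sqrt k\,|B^\pm|\to t\int_\e^{1-\e}(g\pm\delta)\,\omega\dd s\quad\text{in probability.}
\]
The sample misses $B^\pm$ with conditional probability $(1-|B^\pm|/V)^N$. Let $\delta\to0$ and then $\e\to0$, noting that $\int_0^1g\omega=\tau/\mu_0$.
\end{proof}

\paragraph{The variance of $C$.}
For $N=2$, a configuration in $R$ has a bad point exactly when one point has depth $1$ and the other lies below it. So \eqref{mom} gives
\[
\Var C=\Var V-2\sum_{j<k}\E\Bigl[\int_{X_{k-1-j}}^{X_{k-j}}x\dd x\Bigr]\,\E\Bigl[\int_{Y_j}^{Y_{j+1}}y\dd y\Bigr].
\]
The $j$th term is $O(\chi_j)$. If $j/k\to s$ with $s$ regular, then $k^2$ times this term tends to $\sx(1-s)\sy(s)\omega(s)$. By \eqref{chi} and Lemma \ref{areaclt}, $k\Var C\to v-2\tau$.

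To bound this below, add to the multigraph an edge of cost $w$ on a random pair, with a random color. This lowers $C$ by $(\Delta-w)^+$, where $\Delta\ge0$ does not depend on $w$. The new edge is used when $w<\Delta$. Since the optimal tree has $k$ edges, the Mecke formula gives $k=\binom n2\E\Delta$, so $\E\Delta=2/n$. Let $S$ be the sum of $(2/n-w)^+$ over all edges of the multigraph. By the Mecke formula and Jensen's inequality,
\[
-\Cov(C,S)=\binom n2\int_0^{2/n}\Bigl(\frac2n-w\Bigr)\E(\Delta-w)^+\dd w\ge\binom n2\int_0^{2/n}\Bigl(\frac2n-w\Bigr)^2\dd w=\Var S.
\]
Hence $\Var C\ge\Var S\sim4/(3n)$, and so $v-2\tau\ge4/3$.

\paragraph{The limit law of $C$.}
Let $0<t<t_0$ and $N=\lceil t\sqrt k\rceil$. By Lemma \ref{area} the variables $(V/\E V)^N$ are bounded in $L^2$. So \eqref{mom} and Lemmas \ref{areaclt} and \ref{strip} give
\[
\E(C/\E C)^N\to\exp\Bigl(\frac{t^2(v-2\tau)}{2\mu_0^2}\Bigr).
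\]
The variables $\sqrt k\log(C/\E C)$ are tight, because $\Var C=O(1/k)$. Also $\E(C/\E C)^{2N}\le2$. Hence every subsequential limit $W$ satisfies $\E e^{tW}=\exp(t^2(v-2\tau)/2\mu_0^2)$ for $0<t<t_0$. A law is determined by its Laplace transform on an open interval. Therefore $W$ is normal, and $\sqrt k\,\bar C\Rightarrow N(0,v-2\tau)$. In view of \eqref{vtau}, this proves Theorem \ref{th1} for $C$.

\subsection{From the multigraph to $K_n$}\label{transfer}
Call the cheapest edge on each pair its \emph{first} edge. Give a first edge of cost $w$ the new cost $1-e^{-w}$. The first edges, with their new costs, form the model that defines $Z$. Theorem \ref{th1} will follow from
\begin{equation}\label{ZC}
\|Z-C\|_2=O(\log^{10}n/n).
\end{equation}
Let $L=\log^2n/n$, and let $\Gamma$ be the set of first edges with $w\le L$.

\begin{lemma}\label{repair}
With probability $1-n^{-\omega(1)}$ the following holds. Every feasible forest $I$ of the multigraph with $|I|<k$ can be turned into a feasible forest with $|I|+1$ edges, by adding at most $3\log_2n$ edges of $\Gamma$ and deleting some edges.
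\end{lemma}
\begin{proof}
For an edge set $J$ let $\crk(J)$ be the size of its largest feasible subset. We first prove two expansion properties.
\begin{enumerate}
\item[(a)] For each vertex set $U$ with $1\le|U|\le n/2$, the edges of $\Gamma$ leaving $U$ have $\crk\ge\min\{3|U|,3k/4\}$.
\item[(b)] For each forest on the vertex set with $j\le k/4$ edges, the edges of $\Gamma$ joining different components have $\crk\ge k-j/2$.
\end{enumerate}
Expose the relevant pairs one at a time. If the current value of $\crk$ is $i<k$, then by \eqref{H} the next pair raises it with probability at least $L(k-i)/(2Kk)$.

In (a) there are at least $|U|n/2$ pairs, each succeeding with probability at least $L/(8K)$ until the target is reached. So $U$ fails with probability $e^{-\Omega(|U|\log^2n)}$, and we sum over $U$.

In (b) there are at least $nk/4$ pairs. The process dominates a collector of $k$ coupons, each drawn with probability $L/(2Kk)$ at each step. Failure means that at least $l=\lfloor j/2\rfloor+1$ coupons are missed. This has probability at most $k^l\exp(-l\log^2n/(8K))$. There are at most $n^{4l}$ forests with $j$ edges, so we can sum here too.

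Now we use the augmenting path theorem for matroid intersection \cite[Chapter 41]{Sch}. For $u\in I$ and $z\in\Gamma\setminus I$, draw an arc $u\to z$ if $I-u+z$ is a forest, and an arc $z\to u$ if $I-u+z$ is feasible. Call $z$ a source if $I+z$ is a forest, and a sink if $I+z$ is feasible. The theorem says that the symmetric difference of $I$ with a shortest path from a source to a sink is a feasible forest with $|I|+1$ edges.

Put $S_0=\emptyset$. Let $\Gamma_t$ consist of the edges of $\Gamma$ that join different components of $I\setminus S_t$. Let $S_{t+1}$ consist of the edges of $I$ whose color occurs in $\Gamma_t$. These sets increase with $t$. Since $\Gamma_t\cap I\subseteq S_t$, every color occurring in $\Gamma_t$ occurs in $\Gamma_t\setminus I$. By induction, each edge of $\Gamma_t\setminus I$ is reached from a source by a path with at most $t+1$ edges of $\Gamma\setminus I$. If $\Gamma_t\setminus I$ contains no sink, then $I$ exhausts the budget of every color in $\Gamma_t$, and so $|S_{t+1}|\ge\crk(\Gamma_t)$.

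The forest $I\setminus S_t$ has at least $|S_t|+2$ components. So some union $U$ of components has $\min\{|S_t|+1,n/4\}\le|U|\le n/2$. As long as no sink is met, (a) gives $|S_{t+1}|\ge\min\{3|S_t|+3,3k/4\}$. Once $|S_t|\ge3k/4$, (b) gives $|I\setminus S_{t+1}|\le|I\setminus S_t|/2-1$. Hence a sink is met for some $t<3\log_2n-1$.
\end{proof}

Put $L'=3L\log_2n$. The expected number of pairs carrying two edges of cost at most $L'$ is $O(\log^6n)$. So with probability $1-n^{-\omega(1)}$ there are at most $\log^7n$ such pairs, and the conclusion of Lemma \ref{repair} holds. Assume both.

Neither optimal tree contains an edge costing more than $L'$ in its own model, since we could delete that edge and apply Lemma \ref{repair}. So the tree attaining $C$ has at most $\log^7n$ edges that are not first edges. Deleting them and applying the lemma repeatedly gives $Z\le C+L'\log^7n$. In the other direction, $w-(1-e^{-w})\le w^2$ gives $C\le Z+O(nL'^2)$. The exceptional event is negligible, since $Z\le n$ and $\|C\|_4\le\|V\|_4=O(1)$. This proves \eqref{ZC}, and with it Theorem \ref{th1}.\qed

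\subsection{The two corollaries}
Dominated convergence allows us to take limits inside the integrals of Theorem \ref{th1}. Below, $x<x'$.

In Corollary \ref{cor1}, give blue the budget $k$. Then \eqref{H} holds with $K=2$, and $\rho(y)\to y/2+\min\{y/2,\alpha\}$ for $y\le2$. In the limit, almost everywhere,
\[
y(x)=f(x)+(f(x)-2\alpha)^+,\qquad \frac1{\rho'(y(x))}=h(x),\qquad \frac{\Cov(H(y(x)),H(y(x')))}k=\frac{y(x')}{h(x)}.
\]
So the covariance term in \eqref{sigma} cancels the last integral. Taking $\alpha=1$ and comparing with \cite{J95,JW} shows that $\iint\Sigma=6\zeta(4)-4\zeta(3)$. If $\frac14\le\alpha\le\frac12$, then $h=1+1_{[0,\psi)}$ with $\psi=2(1-2\alpha)\le1$. For $x\le1$ we have $\int_0^\infty\Sigma(x,x')\dd x'=x-x^2/4$, and $\Sigma=\min\{x,x'\}/2$ on $[0,1]^2$. So the variance increases by $(\psi^2-\psi^3/6)+\psi^3/6=\psi^2$.

In Corollary \ref{cor2}, \eqref{H} holds with $K=1$, and $\rho(y)\to\gamma(1-e^{-y/\gamma})$. In the limit $y(x)=-\gamma\log\varphi(x)$ and $\rho'(y(x))=\varphi(x)$, and the covariance divided by $k$ is $f(x')\varphi(x)$. Substituting these values gives the result.\qed

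\section{Proof of Theorem \ref{th2}}\label{exact}
\subsection{Nesting}
A \emph{ghost} is an extra point, with a color and a cost, whose label is a new element independent of everything else. The points, including any ghosts, form a matroid through their labels. For a budget vector $b$, let $I(j,b)$ be the cheapest independent feasible set of $j$ points, and let $C(j,b)$ be its cost. Outside a null set, distinct finite sets have distinct costs, so $I(j,b)$ is unique. Write $b-c$ for $b$ with $b_c$ reduced by one.

We use Frank's weight splitting theorem \cite{Fr}. It states that a common base $B$ of two matroids has minimum cost if and only if the cost function is a sum $w_1+w_2$ for which $B$ is a $w_i$-minimum base of the $i$th matroid, $i=1,2$. In a single matroid, a base is minimum if and only if no single exchange improves it. So whether $B$ is optimal depends only on the costs and on which sets $B-u+z$ are bases of each matroid.

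\begin{lemma}\label{nest}
Let $b_c\ge1$, $I'=I(j-1,b-c)$ and $I=I(j,b)$. Let $W$ be the set of points spanned by $I'$. Then $I$ consists of a basis of $W$ and one point outside $W$. Neither $I'$ nor $I$ changes if a point outside $W$ receives a new label outside the span of $I'$.
\end{lemma}
\begin{proof}
By discarding all points above a large cost, we may assume that there are finitely many. Call a matroid on the points \emph{admissible} if it agrees with the given one on $W$ and has $W$ as a flat. The relabelings in the statement produce admissible matroids.

Take an admissible matroid, and add a ghost $z_0$ of color $c$ and real cost $w$. Then $B=I'+z_0$ is a common base of this matroid and the budget matroid, both truncated to rank $j$. The single exchanges from $B$ are the same for all admissible matroids: a point outside $W$ can replace any member of $B$, and exchanges with a point of $W$ are decided inside $W$. So whether $B$ is optimal does not depend on the admissible matroid.

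On the other hand, $B$ is optimal exactly when $I'$ is optimal for $(j-1,b-c)$ and its cost plus $w$ is at most $C(j,b)$. Letting $w$ vary, we see that $I'$ is optimal in every admissible matroid, and that $C(j,b)$ is the same in all of them.

Now consider the admissible matroid in which all points outside $W$ are parallel. Its independent sets are independent in every admissible matroid. Its optimal set is therefore the optimal set for all of them, and it has the stated form.
\end{proof}

\subsection{A recursion}
Let $\E_d$ denote the following operation. Add $d$ ghosts with colors $c_i$ and costs $w_i$, and take the expectation over the Poisson points. Then sum over the $c_i$ and integrate over the $w_i>0$ against $\frac1{d!}\prod_i\pi_{c_i}\dd w_i$.

For a flat $F$ of $M$, a set has \emph{type} $(F,d)$ if it consists of $d$ ghosts and of Poisson points whose labels span $F$. With $j=\operatorname{rank}F+d$, define
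\begin{align*}
\Phi_m(b,F,d)&=\E_d\bigl[C(j,b)^m/m!\,;\ I(j,b)\text{ has type }(F,d)\bigr],\\
\Psi^c_m(b,F,d)&=\E_d\bigl[C(j+1,b)^m/m!\,;\ I(j,b-c)\text{ has type }(F,d)\bigr].
\end{align*}
We use these only for problems whose size is at most $k$ and at most the total budget. Put $a(S)=\sum_{e\in S}a_e$, $\lambda(F)=\sum_{e\notin F}a_e$ and $\nu(b)=\sum_{c:b_c>0}\pi_c$. Let $\Psi_m$ be the average of $\Psi_m^c$ over the colors with $b_c>0$, with weights $\pi_c/\nu(b)$. Write $F'\lessdot F$ if $F'\subset F$ is a flat of rank one less. Terms with a negative value of $m$ or $d$ are zero.

\begin{lemma}
If $\operatorname{rank}F+d=0$ then $\Phi_m(b,F,d)=1_{m=0}$. Otherwise
\begin{equation}\label{A}
\Phi_m(b,F,d)=\sum_{F'\lessdot F}\frac{a(F\setminus F')}{\lambda(F')}\Psi_m(b,F',d)+\frac1{\lambda(F)}\Psi_m(b,F,d-1).
\end{equation}
Also,
\begin{equation}\label{B}
\Psi_m(b,F,d)=\sum_{c:b_c>0}\frac{\pi_c}{\nu(b)}\Phi_m(b-c,F,d)+\frac{d+1}{\nu(b)}\Phi_{m-1}(b,F,d+1).
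\end{equation}
\end{lemma}
\begin{proof}
Fix $c$ with $b_c>0$, and let $I',I$ be as in Lemma \ref{nest}. For $\operatorname{rank}F'+d'=j-1$ put
\[
\Theta(F',d')=\sum_{c'}\pi_{c'}\int_0^\infty\E_{d'}\bigl[C(j,b)^m/m!\,;\ I'\text{ has type }(F',d'),\ u\in I\setminus I'\bigr]\dd w.
\]
Here $u$ is one more point, of color $c'$ and cost $w$, which either has a label outside $F'$ or is a ghost. By Lemma \ref{nest}, $\Theta$ does not depend on this choice. Exactly one point of $I$ lies outside the span of $I'$, so the Mecke formula gives $\Psi_m^c(b,F',d')=\lambda(F')\Theta(F',d')$.

Under $\E_d$, the set $I$ has type $(F,d)$ in exactly two cases. In the first, $I'$ has type $(F',d)$ with $F'\lessdot F$, and the new point has its label in $F\setminus F'$. In the second, $I'$ has type $(F,d-1)$ and the new point is the remaining ghost. The $d$ choices for that ghost turn $1/d!$ into $1/(d-1)!$. Thus
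\[
\Phi_m(b,F,d)=\sum_{F'\lessdot F}a(F\setminus F')\Theta(F',d)+\Theta(F,d-1).
\]
Averaging over $c$ proves \eqref{A}.

For \eqref{B}, let $j=\operatorname{rank}F+d$, $C'=C(j,b-c)$ and $C''=C(j+1,b)$. Then $C'\le C''$. Add a ghost of color $c$ and cost $w$. It is used in the problem $(j+1,b)$ exactly when $w<C''-C'$. The optimum then consists of this ghost and $I(j,b-c)$, and costs $C'+w$. For $m\ge1$,
\[
\frac{C''^m}{m!}=\frac{C'^m}{m!}+\int_0^{C''-C'}\frac{(C'+w)^{m-1}}{(m-1)!}\dd w.
\]
Restrict to the event that $I(j,b-c)$ has type $(F,d)$, apply $\E_d$, and average over $c$. The integral becomes the last term of \eqref{B}, because $1/d!=(d+1)/(d+1)!$. The case $m=0$ is immediate.
\end{proof}

\subsection{Solving the recursion}
We have $\E C^N/N!=\sum_F\Phi_N(b,F,0)$, summed over the flats of rank $k$. Apply \eqref{A} and \eqref{B} alternately, until the size of the problem is zero. In each equation, call the first term a \emph{real} step and the second a \emph{ghost} step. A nonzero term of the expansion uses each equation $k+N$ times, with $k$ real steps and $N$ ghost steps. Let $\mathbf u$ be the word that lists the steps of \eqref{A} in reverse order. Let $\mathbf v$ list the steps of \eqref{B} in their original order.

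The real letters of $\mathbf u$ carry a chain of flats, weighted by its probability in the first rank process. The real letters of $\mathbf v$ carry a sequence of colors, weighted by its probability in the second. As before, write $\lambda_i,\nu_i$ for the rates at level $i$. A ghost letter preceded by $i$ real letters contributes $1/\lambda_i$ in $\mathbf u$, and $(d+1)/\nu_i$ in $\mathbf v$.

Consider a ghost letter in position $s$ of $\mathbf v$. Its factor $d+1$ is the number of ghost letters of $\mathbf u$ in positions at most $k+N-s$, minus the number of ghost letters of $\mathbf v$ after position $s$. So the product of these factors is the number $\mathcal B(\mathbf u,\mathbf v)$ of bijections between the ghost letters of the two words in which paired positions add up to at most $k+N$. To see this, choose partners for the ghost letters of $\mathbf v$ from last to first. A pair of words that cannot occur in the expansion either makes $d$ negative or has $\mathbf v$ ending in a ghost, and then $\mathcal B=0$. Therefore
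\begin{equation}\label{words}
\frac{\E C^N}{N!}=\sum_{\mathbf u,\mathbf v}\mathcal B(\mathbf u,\mathbf v)\;\E\prod_{i<k}\lambda_i^{-n_i(\mathbf u)}\;\E\prod_{i<k}\nu_i^{-n_i(\mathbf v)},
\end{equation}
where $n_i$ counts the ghost letters preceded by exactly $i$ real letters.

Now consider the volume in Theorem \ref{th2}. Merge the $x_l$, as ghost letters, with the $k$ jump times of $r_1$, as real letters. This gives a word $\mathbf u$ in which $x_l$ has position $r_1(x_l)+\#\{m:x_m\le x_l\}$. Given the chain of flats, the increasing $N$-tuples that produce $\mathbf u$ have expected volume $\prod_i\E\xi_i^{n_i}/n_i!=\prod_i\lambda_i^{-n_i}$. The same applies to the $y_l$. There are $\mathcal B(\mathbf u,\mathbf v)$ ways to pair the two increasing tuples so that \eqref{cond} holds, and $N!$ ways to number the pairs. So the expected volume is $N!$ times the right side of \eqref{words}.\qed

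\section{Proof of Theorem \ref{th3}}
Given the convergence in probability from \cite{BFP}, it suffices to show that $\|Z_\alpha(SP)\|_p=O(\log n/n)$ for every fixed $p$. Let $w_e$ be the cost of edge $e$. For $0\le x\le1$,
\[
\Pr(e\text{ is blue and }w_e\le x)=\tfrac12(1-e^{-x})\ge1-e^{-x/4}.
\]
So we can construct independent mean one exponentials $w_e'$ such that $w_e'\le1/4$ implies that $e$ is blue and $w_e\le4w_e'$. Let $D$ be the distance from $1$ to $2$ under the costs $w'$. By Dijkstra's algorithm, as in Janson \cite{J99}, $D$ is stochastically dominated by $\sum_{i=1}^{n-1}E_i/(i(n-i))$, where the $E_i$ are independent mean one exponentials. Hence $\|D\|_p=O(\log n/n)$ for every fixed $p$.

If $D\le1/4$, there is a blue path of cost at most $4D$. Otherwise we use the edge $\{1,2\}$, which is allowed once $\alpha\log n\ge1$. Thus $Z_\alpha(SP)\le4D(1+w_{12})$, and Cauchy--Schwarz completes the proof.\qed

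\section{Proof of Theorem \ref{th4}}
A matching within budget has at least $k=\lceil(1-\alpha)n\rceil$ blue edges. An edge is blue with cost at most $x$ with probability $\frac12(1-e^{-x})\le1-e^{-x/2}$. So $Z_\alpha(PM)$ stochastically dominates $2C$, where $C$ is the minimum cost of a $k$-edge matching in $K_{n,n}$ with mean one exponential costs.

Apply Theorem \ref{th2} with the free matroid on $n$ elements, $n$ colors of budget $1$, and all rates equal to $1$. It gives the Coppersmith--Sorkin formula, proved in \cite{LW,NPS}:
\[
\E C=\sum_{i+j<k}\frac1{(n-i)(n-j)}.
\]
It also gives $\Var C\le\Var V=O(1/n)$, since the first part of Lemma \ref{area} uses only the lower bound in \eqref{rates}. For $k=n$ the sum equals $\sum_{i\le n}i^{-2}\to\pi^2/6$. The terms with $i+j=l$ add up to
\[
\frac2{2n-l}\sum_{r=n-l}^n\frac1r\le\frac2n\Bigl(1+\log\frac n{n-l}\Bigr).
\]
Summing over $k\le l<n$ gives at most $2\alpha(2+\log(1/\alpha))$. This proves the lower bound.

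Finally, as $\alpha\to0$ the solution $\psi$ in \eqref{wrong} tends to infinity. Since $\int_0^z(e^x-1)x^{-1}\dd x\sim e^z/z$, we get $\alpha\sim2/\psi^2$. The first integral in \eqref{wrong} is negative. So \eqref{wrong} is at most $\pi^2/3-(1+o(1))\sqrt{2\alpha}$ as $\alpha\to0$, which is below our bound for small $\alpha$.\qed

\end{document}
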